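\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{claim*}{Claim}

\def\M{\mathcal{M}}
\def\F{\mathcal{F}}
\def\Net{\mathcal{N}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\Prob{\mathbb{P}}
\def\e{\mathrm{e}}
\def\B{\mathbf}
\let\eps\varepsilon

\begin{document}

\title{The Erd\H{o}s--Faudree--S\'os problem for subgraph counts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $k$-profile of a graph records how many copies it contains of each graph on at most $k$ vertices. How many different $k$-profiles must occur among the induced subgraphs of an $n$-vertex Ramsey graph? For $k=2$, this is a problem of Erd\H{o}s, Faudree and S\'os, and the answer has order $n^{5/2}$. We determine the exponent for every $k$. There are always at least $n^{D_k-o(1)}$ profiles, and a random graph has only $n^{D_k+o(1)}$, where $D_k$ is an explicit sum over the connected graphs on at most $k$ vertices; for example, $D_3=13/2$ and $D_4=22$.
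\end{abstract}

\maketitle

\section{Introduction}
For graphs $F$ and $H$, let $N_F(H)$ be the number of subgraphs of $H$ isomorphic to $F$. The \emph{$k$-profile} of $H$ is the list of the numbers $N_F(H)$, where $F$ runs over the graphs on at most $k$ vertices. We shall study the set
\[ \M_k(G)=\{\text{the $k$-profile of } H : H \text{ is an induced subgraph of } G\}. \]
Counting induced copies of $F$ would give the same information. The $2$-profile of a graph amounts to its order and its size, so $\M_k(G)$ refines the set of sizes of the induced subgraphs of $G$, which Narayanan, Sahasrabudhe and Tomon~\cite{NST1} call the \emph{multiplication table} of $G$.

An $n$-vertex graph is \emph{$C$-Ramsey} if it has no clique or independent set on $C\log_2 n$ vertices. Such graphs are expected to have induced subgraphs as varied as those of a random graph. Erd\H{o}s, Faudree and S\'os (see~\cite{Erdos}) conjectured that they satisfy $|\M_2(G)|=\Omega_C(n^{5/2})$, and this was proved by Kwan and Sudakov~\cite{KS1}. Our aim is to find the right exponent for every $k$.

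Writing $c(\cdot)$ for the number of components of a graph, we set
\[ \mu(F)=\max_{I\subset V(F)}\frac{|I|+c(F[I])}{2} \quad\text{and}\quad D_k=\sum_F\mu(F), \]
where the sum is over the isomorphism classes of connected graphs with between $1$ and $k$ vertices. Our main result is the following.

\begin{theorem}\label{t:main}
Fix $k\ge2$ and $C>0$. If $G$ is a $C$-Ramsey graph on $n$ vertices, then
\[ |\M_k(G)|\ge n^{D_k-o(1)}. \]
More precisely, if $\eps>0$ is fixed and $n$ is large, then for each integer $\ell$ with $\eps n\le \ell\le(1-\eps)n$, the $\ell$-vertex induced subgraphs of $G$ have at least $n^{D_k-1-\eps}$ distinct $k$-profiles.
\end{theorem}

The random graph $G(n,1/2)$ is $2$-Ramsey with high probability, so our second result shows that the exponent is best possible.

\begin{theorem}\label{t:random}
For fixed $k\ge2$, the random graph $G=G(n,1/2)$ satisfies
\[ |\M_k(G)|\le n^{D_k}(\log n)^{O_k(1)} \]
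with high probability.
\end{theorem}

Some remarks are in order. First, $2\mu(F)-|V(F)|$ is essentially the scattering number of $F$, introduced by Jung~\cite{Jung}. If $F$ has a Hamilton path, then $\mu(F)=(|V(F)|+1)/2$, whereas $\mu(K_{1,r})=r$ for $r\ge2$. The first few exponents are
\[ D_2=5/2,\quad D_3=13/2,\quad D_4=22,\quad D_5=87. \]
Next, the Ramsey property is used only to find a large quasirandom subgraph of density bounded away from $0$ and $1$, so Theorem~\ref{t:main} also holds for Paley graphs, for instance. Finally, we lose a factor of $n^{o(1)}$ which is absent from the theorem of Kwan and Sudakov when $k=2$. For $k\ge3$, we know of no earlier determination of the exponent, even for random graphs.

The induced subgraphs of Ramsey graphs have been studied from two ends. At one end, we may distinguish them up to isomorphism. Following work of Alon and Bollob\'as~\cite{AB}, among others, Shelah~\cite{Shelah} showed that there are exponentially many isomorphism types. At the other end, we may look only at orders and sizes. The first bounds towards the Erd\H{o}s--Faudree--S\'os conjecture include those of Alon and Kostochka~\cite{AK} and of Alon, Balogh, Kostochka and Samotij~\cite{ABKS}. The number of sizes was shown to be $n^{2-o(1)}$ in~\cite{NST2} and $\Omega(n^2)$ in~\cite{KS2}, and Kwan, Sah, Sauermann and Sawhney~\cite{KSSS} proved the conjecture of Erd\H{o}s and McKay that every size up to a constant multiple of $n^2$ occurs. Profiles interpolate between these two ends.

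Statistics beyond the number of edges were raised in~\cite{KS2}, where a question of Tran about triangles is recorded and anticoncentration for nonlinear polynomials is identified as the main obstacle. In the different setting where the edges of a graph are random, rather than its vertex set, the joint distribution of subgraph counts is well understood; see Janson~\cite{Janson} and Sah, Sawhney and Zhu~\cite{SSZ}.

There are two difficulties in proving Theorem~\ref{t:main}. Subgraph counts are strongly correlated, so we must show that the counts of the $j$-vertex graphs vary freely after all smaller counts have been fixed exactly. Moreover, typical vertex sets are of little use, since in a random graph they only exhibit fluctuations of order $n^{j/2}$. The exponent $\mu(F)$ comes from exponentially rare sets, which have to be adapted to $F$.

We collect some tools in Section~\ref{s:prelim} and outline the argument in Section~\ref{s:overview}. The main construction is in Section~\ref{s:diag}. We prove Theorem~\ref{t:main} in Section~\ref{s:proof} and Theorem~\ref{t:random} in Section~\ref{s:random}, and we finish with some open problems in Section~\ref{s:conc}.

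\section{Preliminaries}\label{s:prelim}
\subsection{Notation}
We write $[j]=\{1,\dots,j\}$ and $\e(x)=\exp(2\pi i x)$. A graph on $[j]$ is identified with its set of edges. The adjacency function of $G$ is denoted by $A$, so $A(u,v)$ is $1$ if $uv$ is an edge and $0$ otherwise. We write $\|\cdot\|$ for the Euclidean norm and $\|\cdot\|_\infty$ for the maximum norm. A \emph{sign} is an element of $\{-1,1\}$, and random signs are uniform unless we say otherwise.

\subsection{Uniform graphs}
A graph on a vertex set $V$ is \emph{$(p,\eta)$-uniform} if
\[ \Big|\sum_{u\in X,\,v\in Y}(A(u,v)-p)\Big|\le\eta|V|^2 \]
for all $X,Y\subset V$. For such a graph, we write $\chi=A-p$.

For each $\eta>0$, every graph has an induced subgraph on a proportion $\Omega_\eta(1)$ of its vertices which is $(p,\eta)$-uniform for some $p$. This well-known consequence of the regularity lemma may be found in~\cite{CF}. Erd\H{o}s and Szemer\'edi~\cite{ESz} proved that the density of a large $C$-Ramsey graph is bounded away from $0$ and $1$ in terms of $C$. Since any $\sqrt n$ or more vertices of a $C$-Ramsey graph induce a $2C$-Ramsey graph, we obtain the following.

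\begin{proposition}\label{p:uniform}
For each $C>0$, there is a $\rho>0$ with the following property. For each $\eta>0$, every sufficiently large $n$-vertex $C$-Ramsey graph has a $(p,\eta)$-uniform induced subgraph on $\Omega_\eta(n)$ vertices with $\rho\le p\le1-\rho$. \qed
\end{proposition}

We need a standard counting lemma. Its implied constants depend only on $h$ and $|M|$.

\begin{lemma}\label{l:count}
Let $u_1,\dots,u_h$ be distinct vertices chosen uniformly at random from a $(p,\eta)$-uniform graph on at least $1/\eta$ vertices, and let $M$ be a multiset of pairs from $[h]$.
\begin{enumerate}
\item If some pair occurs exactly once in $M$, then $\E\prod_{il\in M}\chi(u_i,u_l)=O(\eta)$.
\item If $M$ consists of $r$ pairs, each occurring twice, then this expectation is $(p(1-p))^r+O(\eta)$.
\item Any prescription of edges and non-edges on $r$ of the pairs holds with probability at least $\min\{p,1-p\}^r-O(\eta)$.
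\end{enumerate}
\end{lemma}
\begin{proof}
At a cost of $O(\eta)$, we may take the vertices to be independent. Suppose that $il$ occurs once, and fix all the vertices other than $u_i$ and $u_l$. The product is then $\chi(u_i,u_l)f(u_i)g(u_l)$ with $|f|,|g|\le1$, and so has expectation at most $4\eta$ in absolute value. This proves the first part. The others follow from it on expanding $\chi^2=p(1-p)+(1-2p)\chi$ and $A=p+\chi$.
\end{proof}

\subsection{Probabilistic estimates}
Let $g$ be a polynomial of degree at most $d$ in independent random signs, or in independent standard Gaussians, with values in a Euclidean space, and let $s^2=\E\|g\|^2$. The hypercontractive inequality states that $\E\|g\|^r\le((r-1)^{d/2}s)^r$ for $r\ge2$; see~\cite{OD} for the scalar case, from which the general case follows by Minkowski's inequality. The inequalities of Markov and Paley--Zygmund then give the following.

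\begin{proposition}\label{p:hyper}
For such a polynomial $g$, with $d\ge1$ fixed, we have
\[ \Prob\big(\|g\|>(\log n)^d s\big)\le\exp\big(-\Omega((\log n)^2)\big) \quad\text{and}\quad \Prob\big(\|g\|\ge s/2\big)\ge 9^{-d}/2. \]
\end{proposition}

Let $I_1,\dots,I_j$ be disjoint finite sets. A \emph{$t$-tree} on these sets is a nonempty family of sequences $(\tau_1,\dots,\tau_j)$ with $\tau_i\subset I_i$, called \emph{branches}, with the following property: if $1\le i\le j$ and $(\tau_1,\dots,\tau_{i-1})$ begins a branch, then there are $t$ pairwise disjoint sets $\tau$ such that $(\tau_1,\dots,\tau_{i-1},\tau)$ begins a branch.

Let $\xi$ take each of the values $\pm1$ with probability $1/8$ and be $0$ otherwise. Its characteristic function is
\[ \varphi(x)=\E\,\e(x\xi)=1-\tfrac12\sin^2(\pi x)\in[0,1]. \]
For $\tau\subset I_i$, let $y_\tau\in\R^{I_i}$ be the random vector which vanishes outside $\tau$ and whose coordinates in $\tau$ are independent, each being a sum of $t$ independent copies of $\xi$.

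The next lemma combines three known devices: the coupling behind Lovett's proof~\cite{Lovett} that analytic rank is subadditive, repeated use of the Cauchy--Schwarz inequality as in~\cite{BNS,Berkowitz}, and an averaging argument in the style of Hal\'asz~\cite{Halasz}.

\begin{lemma}\label{l:decouple}
Let $P$ and $P'$ be real multilinear polynomials of degree at most $j$ in independent random signs indexed by $I_1\cup\dots\cup I_j$. Let $T$ be the $j$-linear form such that $2^{-j}T$ is the sum of the monomials of $P-P'$ containing a variable from every $I_i$. Then every $t$-tree on $I_1,\dots,I_j$ has a branch $(\tau_1,\dots,\tau_j)$ for which
\[ \big|\E\,\e(P)\cdot\E\,\e(-P')\big|^{2^j}\le\E\,\e\big(T(y_{\tau_1},\dots,y_{\tau_j})\big), \]
where the vectors $y_{\tau_i}$ are independent.
\end{lemma}
\begin{proof}
The product on the left is $\E\,\e(P(\sigma)-P'(\sigma'))$, where $\sigma$ and $\sigma'$ are independent. Condition on the set $\Lambda$ of coordinates on which $\sigma$ and $\sigma'$ agree, and on their values outside $\Lambda$. As a function of the remaining signs, the phase is the restriction of $2^{-j}T$ to $\Lambda$, plus terms each of which is independent of the variables in some $I_i$. Applying the Cauchy--Schwarz inequality once for each $I_i$ removes these terms. It shows that the $2^j$-th power of the modulus of the conditional expectation is at most $\E\,\e(T(z))$, where $z$ vanishes outside $\Lambda$ and each of its other coordinates is half the difference of two independent signs. Now average over $\Lambda$, which is a uniformly random set. By convexity, the left-hand side in the lemma is at most $\E\,\e(T(z_1,\dots,z_j))$, where all the coordinates of the vectors $z_i\in\R^{I_i}$ are independent copies of $\xi$.

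We replace $z_1,\dots,z_j$ in turn. Suppose that $z_1,\dots,z_{i-1}$ have been replaced by $y_{\tau_1},\dots,y_{\tau_{i-1}}$, where $(\tau_1,\dots,\tau_{i-1})$ begins a branch. Let $w_s$ be the coefficient of the coordinate $s$ of $z_i$, a function of the other vectors. Averaging over $z_i$ gives
\[ \prod_{s\in I_i}\varphi(w_s)\le\frac1t\sum_{\tau}\prod_{s\in\tau}\varphi(w_s)^t \]
by the AM--GM inequality, where the sum is over $t$ disjoint continuations $\tau$. The last product is the result of averaging over $y_\tau$ in place of $z_i$. Hence, for one of these sets $\tau$, replacing $z_i$ by $y_\tau$ does not decrease the expectation.
\end{proof}

We shall apply this to forms of the following kind.

\begin{lemma}\label{l:bias}
Fix $j\ge2$ and $m\in\N$. Let $T$ be a $j$-linear form whose first argument has coordinates indexed by $\B a\in[m]^{j-1}$, and whose other arguments have coordinates indexed by $b_2,\dots,b_j\in[m]$. Writing $\B b=(b_2,\dots,b_j)$, suppose that its coefficients are
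\[ \lambda\big(\B 1[\B a=\B b]+\delta_{\B a,\B b}\big), \quad\text{where } |\delta_{\B a,\B b}|\le m^{1-j}/2 \text{ and } |\lambda|=t^{1/4-j/2+o(1)} \]
as $t\to\infty$. If the coordinates of $y_1,\dots,y_j$ are independent sums of $t$ copies of $\xi$, then
\[ \E\,\e(T(y_1,\dots,y_j))=O\big(t^{-m/(8j)}\big). \]
\end{lemma}
\begin{proof}
Each coordinate takes any given value with probability $O(t^{-1/2})$. Together with Hoeffding's inequality, this shows that with probability $1-O(t^{-m/(8j)})$,
\[ t^{1/2-1/(8j)}\le\|y_i\|_\infty\le t^{1/2+1/(8j)} \quad\text{for } 2\le i\le j. \]
Let $w$ be the vector of coefficients of $y_1$. The hypothesis on $T$ implies that $\|w\|_\infty$ is within a factor of $2$ of $|\lambda|\prod_{i\ge2}\|y_i\|_\infty$. On the event above, we therefore have $t^{-3/8}\le\|w\|_\infty\le t^{-1/8}$ for large $t$, and the average over $y_1$ is $\prod_{\B a}\varphi(w_{\B a})^t\le\exp(-\Omega(t^{1/4}))$.
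\end{proof}

\section{Overview of our approach}\label{s:overview}
Let us first explain where $\mu(F)$ comes from. Suppose that $G$ is uniform, and consider the sum of $\prod_{il\in F}\chi(u_i,u_l)$ over tuples in which each $u_i$ runs over a set of about $n$ vertices carrying signs. With random signs, we expect a sum of order $n^{|V(F)|/2}$. If the signs in one of the sets are instead aligned with the contributions of its vertices, we gain a factor of $\sqrt n$; this is the idea behind the discrepancy theorem of Erd\H{o}s and Spencer~\cite{ESp}.

We can sometimes do better. Choose $I\subset V(F)$, and shrink each set outside $I$ to a single vertex. The sum then factorises over the components of $F[I]$, and we may align one set in every component. This produces a sum of order $n^{(|I|+c(F[I]))/2}$.

To turn large sums into many profiles, we construct a random vertex set with small point probabilities. A \emph{switch} is a nonzero vector $s\in\{-1,0,1\}^{V(G)}$. Given switches with disjoint supports, we choose a random sign $\sigma_s$ for each of them, and select the vertices $v$ with $s(v)=\sigma_s$. The counts of the $j$-vertex graphs in the selected set are polynomials of degree $j$ in the signs, and smaller counts have lower degree. Lemma~\ref{l:decouple} ignores terms of lower degree, and this is what lets us fix the smaller counts exactly.

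We use aligned switches of all sizes to obtain Fourier decay at all scales. The terms of top degree are only known approximately, so we cannot locate the frequencies at which decay fails. However, Lemma~\ref{l:decouple} restricts the \emph{differences} between such frequencies, and that is enough to bound their measure.

For Theorem~\ref{t:random}, we must show that a random graph admits no better alignment. We do this by summing out one vertex of $F$ at a time, always choosing the one whose set is largest.

\section{A diagonalisation lemma}\label{s:diag}
In this section, $F$ is a connected graph on $[j]$, where $j\ge2$. Fix a set $I$ attaining the maximum in the definition of $\mu(F)$, and call the vertices outside $I$ \emph{hubs}. We assume that $F$ is labelled so that the hubs come first. For a graph $H$ on $[j]$, let $H^\circ$ be the set of its edges between hubs, and let $H^*=H\setminus H^\circ$. Given a $(p,\eta)$-uniform graph on $V$ and vectors $x_1,\dots,x_j\in\R^V$ with disjoint supports, we define
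\[ T_H(x_1,\dots,x_j)=\sum_{u_1,\dots,u_j\in V}\ \prod_{il\in H^\circ}A(u_i,u_l)\prod_{il\in H^*}\chi(u_i,u_l)\prod_{i=1}^jx_i(u_i). \]
The following lemma supplies switches on which $T_F$ has the form required by Lemma~\ref{l:bias}, while every other $T_H$ is small.

\begin{lemma}\label{l:diag}
Given $\rho,\delta,\eps>0$ and $m\in\N$, there is an $\eta>0$ such that the following holds for all large $n$. Let $G$ be a $(p,\eta)$-uniform graph on $n$ vertices with $\rho\le p\le1-\rho$, and let $t,\beta\in\N$ satisfy $\beta\ge n^\eps$ and $t^j\beta\le n^{1-\eps}$. Then there exist
\begin{enumerate}
\item sets $I_1,\dots,I_j$ of switches, all with pairwise disjoint supports, which together cover $O(t^j\beta)$ vertices,
\item a $t$-tree on these sets, and
\item a number $\lambda=\beta^{\mu(F)}n^{o(1)}$,
\end{enumerate}
such that in every branch, we may write $\tau_1=\{s_{1,\B a}:\B a\in[m]^{j-1}\}$ and $\tau_i=\{s_{i,b}:b\in[m]\}$ for $i\ge2$ in such a way that
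\begin{equation}\label{e:diag}
\big|T_H(s_{1,\B a},s_{2,b_2},\dots,s_{j,b_j})-\lambda\B 1[H=F\text{ and }\B a=\B b]\big|\le\delta\lambda
\end{equation}
for all graphs $H$ on $[j]$ and all $\B a,\B b\in[m]^{j-1}$.
\end{lemma}

\begin{proof}
We describe a random experiment which produces a single branch satisfying~\eqref{e:diag} with probability bounded away from zero, and then repeat it to grow a tree. Implied constants may depend on $j$, $m$ and $\rho$, but not on $\eta$.

Call the largest vertex of each component of $F[I]$ its \emph{root}, and call the other vertices of $I$ \emph{ordinary}. If there are $c$ roots and $q$ ordinary vertices, then $\mu=\mu(F)=c+q/2$. For a component $K$, let $F_K$ be the set of edges of $F$ meeting $K$. These sets partition $F^*$. Put $L=(\log n)^j$ and $z=(p(1-p))^{|F^*|}$.

\medskip
\textbf{Step 1: The experiment.}
Let $\Omega$ be the set of triples $\omega=(\B a,\zeta,J)$, where $\B a=(a_2,\dots,a_j)\in[m]^{j-1}$, where $\zeta\in\{-1,1\}^j$ satisfies $\prod_i\zeta_i=1$, and where $J\subset F^\circ$. For each $\omega\in\Omega$ and $i\in[j]$, choose a list $B_{\omega,i}$ of vertices of $G$, of length $1$ if $i$ is a hub and of length $\beta$ otherwise. We choose the lists uniformly at random subject to all their entries being distinct.

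Next, we define vectors $x_{\omega,i}$ supported on the lists $B_{\omega,i}$. If $i$ is a hub, the only nonzero entry is $1$. If $i$ is ordinary, the entries are independent random signs. If $r$ is the root of $K$ and $u_r\in B_{\omega,r}$, we put
\[ g_{\omega,r}(u_r)=\beta^{-(|K|-1)/2}\sum\ \prod_{il\in F_K}\chi(u_i,u_l)\prod_{i\in K\setminus\{r\}}x_{\omega,i}(u_i), \]
where the sum is over all choices of $u_i\in B_{\omega,i}$ for the hubs $i$ and for $i\in K\setminus\{r\}$. We then let the entries $x_{\omega,r}(u_r)$ be conditionally independent signs with means $g_{\omega,r}(u_r)/L$, using a uniform sign whenever $|g_{\omega,r}(u_r)|>L$.

\medskip
\textbf{Step 2: A second moment.}
Fix a graph $H$ on $[j]$ and $\omega_1,\dots,\omega_j\in\Omega$. Call this choice \emph{matched} if $H^*=F^*$ and $\omega_i=\omega_l$ for every $il\in F^*$. Define
\[ Z=\beta^{-\mu}\sum_{\B u}\ \prod_{il\in H^*}\chi(u_i,u_l)\prod_{i\text{ ordinary}}x_{\omega_i,i}(u_i)\prod_{r\text{ root}}g_{\omega_r,r}(u_r), \]
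where the sum is over $\B u\in\prod_iB_{\omega_i,i}$. We claim that
\begin{equation}\label{e:second}
\E\big(Z-z\B 1[\text{matched}]\big)^2=O(\eta).
\end{equation}

Expand the factors $g_{\omega_r,r}$, writing $v_i$ for the summation variable that they introduce at an ordinary vertex $i$. Then $Z$ is $\beta^{-c-q}$ times a sum over the variables $u_r$, $u_i$ and $v_i$, which we regard as positions in the lists. In $Z^2$, we use primes for the variables of the second factor. A term survives the average over the signs only if, for every ordinary $i$, the four variables $u_i,v_i,u_i',v_i'$ are equal in pairs. Call a surviving term \emph{generic} if these two pairs are distinct for each ordinary $i$, and $u_r\ne u_r'$ for each root $r$. There are $O(\beta^{2c+2q})$ generic terms and $O(\beta^{2c+2q-1})$ other surviving terms. Each is a product of values of $\chi$ over the edges of a multigraph on distinct random vertices. By Lemma~\ref{l:count}, its expectation is $O(\eta)$ unless every edge of this multigraph is repeated.

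Consider a generic term in which every edge is repeated, and let $r$ be the root of $K$. The vertex $u_r$ occurs only in the unprimed factor. If $i\in K$ is adjacent to $r$ in $F$, then the edge $u_rv_i$ can only be repeated by the edge $u_ru_i$, so $u_i=v_i$. By genericity, this vertex also occurs only in the unprimed factor, and we may repeat the argument from it. Since $K$ is connected, we find that $u_i=v_i$ and $u_i'=v_i'$ for all ordinary $i$.

Every edge has an end which is not a hub, so the edges of the unprimed factor must now repeat each other. These edges form a copy of $H^*$, together with a copy of each $F_K$ that uses the lists indexed by $\omega_r$, where $r$ is the root of $K$. It follows that our choice is matched. This proves~\eqref{e:second} in the unmatched case.

In the matched case, there are $(1+O(1/\beta))\beta^{2c+2q}$ generic terms with $u_i=v_i$ for all ordinary $i$, and each has expectation $z^2+O(\eta)$ by Lemma~\ref{l:count}. Hence $\E Z^2=z^2+O(\eta)$. Similarly, exactly $\beta^{c+q}$ terms of $Z$ survive the average over the signs, and each has expectation $z+O(\eta)$. Thus $\E Z=z+O(\eta)$, and~\eqref{e:second} follows.

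\medskip
\textbf{Step 3: Rounding.}
Let $Z'$ be obtained from $Z$ by replacing each $g_{\omega_r,r}$ by $Lx_{\omega_r,r}$. For a choice $\B w$ of the root variables, let $R(\B w)$ be the sum of $\prod_{il\in H^*}\chi(u_i,u_l)\prod_{i\text{ ordinary}}x_{\omega_i,i}(u_i)$ over the other variables. Given the lists, we have $\E R(\B w)^2\le\beta^q$ and $\E g_{\omega,r}(u)^2\le1$. By Proposition~\ref{p:hyper}, with probability $1-o(1)$, we have $|R(\B w)|\le L\beta^{q/2}$ and $|g_{\omega,r}(u)|\le L$ for all values of the arguments.

Condition on lists and ordinary signs for which this holds. The mean of $Z'$ is then $Z$. The terms indexed by two choices of $\B w$ are independent unless these choices share a vertex, so the variance of $Z'$ is
\[ O\big(L^{2c}\beta^{-2\mu}\cdot\beta^{2c-1}\cdot L^2\beta^q\big)=O(L^{2c+2}/\beta)=o(1). \]
Combining this with~\eqref{e:second}, we see that with probability $1-O(\eta^{1/3})$, we have $Z'=z\B 1[\text{matched}]+O(\eta^{1/3})$ for all choices of $H$ and $\omega_1,\dots,\omega_j$.

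We also ask that, for distinct hubs $i$ and $l$, the vertices in $B_{\omega,i}$ and $B_{\omega',l}$ be adjacent precisely when $\omega=\omega'$ and $il$ belongs to the third coordinate of $\omega$. By Lemma~\ref{l:count}, if $\eta$ is small, then both requirements hold with probability at least some $\kappa=\kappa(j,m,\rho)>0$. In this case, we call the experiment \emph{successful}.

In a successful experiment, writing $\lambda_0=zL^{-c}\beta^\mu$, we have
\begin{equation}\label{e:unit}
T_H(x_{\omega_1,1},\dots,x_{\omega_j,j})=\lambda_0\big(Y_H(\omega_1,\dots,\omega_j)+O(\eta^{1/3})\big).
\end{equation}
Here, $Y_H$ is the indicator of the following conditions: $H^*=F^*$, we have $\omega_i=\omega_l$ for every $il\in H$, and every $il\in H^\circ$ belongs to the third coordinate of $\omega_i$.

\medskip
\textbf{Step 4: Cancellation.}
Define switches by
\[ s_{1,\B a}=\sum_{\zeta,J}(-1)^{|F^\circ\setminus J|}\zeta_1x_{(\B a,\zeta,J),1} \quad\text{and}\quad s_{i,b}=\sum_{\B a\,:\,a_i=b}\ \sum_{\zeta,J}\zeta_ix_{(\B a,\zeta,J),i} \]
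for $2\le i\le j$. Expand $T_H(s_{1,\B a},s_{2,b_2},\dots,s_{j,b_j})$ using~\eqref{e:unit}. The main term vanishes unless $H^*=F^*$, in which case it factorises over the components of $H$. The factor belonging to a component $K$ is a multiple of $\sum_\zeta\prod_{i\in K}\zeta_i$, which is zero unless $K=[j]$. If $H$ is connected, then all the $\omega_i$ are equal, which forces $\B a=\B b$. The sum over $\zeta$ is then $2^{j-1}$, and the sum of $(-1)^{|F^\circ\setminus J|}$ over the sets $J$ with $H^\circ\subset J\subset F^\circ$ is $\B 1[H^\circ=F^\circ]$. Hence, if $\eta$ is small enough, a successful experiment yields~\eqref{e:diag} with $\lambda=2^{j-1}\lambda_0$.

\medskip
\textbf{Step 5: The tree.}
Take a rooted tree of depth $j$ in which every internal node has $t'=\lceil jt/\kappa\rceil$ children. Give each node at depth $i$ its own lists $B_{\omega,i}$, choosing all the lists uniformly at random subject to their entries being distinct. Since $x_{\omega,i}$ depends only on data with indices at most $i$, we may construct the vectors and switches of each node using the data of its ancestors. Along every path to a leaf, we then see the experiment above. Fix an outcome in which at least $\kappa(t')^j$ leaves are successful, and delete the other leaves.

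Whenever an internal node has fewer than $t$ children with surviving leaves below them, delete all the leaves below it. The nodes at any one depth account for fewer than $t(t')^{j-1}$ deletions, so some leaves survive. Let $I_i$ consist of the switches at depth $i$. The surviving paths form the required $t$-tree.
\end{proof}

\section{Proof of the main result}\label{s:proof}
\begin{proof}[Proof of Theorem~\ref{t:main}]
The first assertion follows from the second by summing over $\ell$. For the second, it suffices to find $n^{D_k-1-O_k(\eps)}$ profiles for each small $\eps>0$. Let $\rho$ be given by Proposition~\ref{p:uniform}, and put
\[ t=\lceil n^{\eps/(2k)}\rceil \quad\text{and}\quad m=\lceil 2^{k+6}k^2D_k/\eps\rceil. \]
Choose $\delta$ small in terms of $k$ and $m$, and then choose $\eta$ small in terms of all the preceding constants. We assume throughout that $n$ is large.

For $2\le j\le k$, let $\F_j$ contain one representative of each isomorphism class of connected graphs on $[j]$, with its hubs chosen and labelled as in Section~\ref{s:diag}. Write $\mu_j=\sum_{F\in\F_j}\mu(F)$, so that $D_k=1+\mu_2+\dots+\mu_k$.

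\medskip
\textbf{The random set.}
By Proposition~\ref{p:uniform}, $G$ has a $(p,\eta)$-uniform induced subgraph on $\Omega_\eta(n)$ vertices with $\rho\le p\le1-\rho$. For each $j$, each $F\in\F_j$ and each power of two $\beta\in[n^\eps,n^{1-\eps}]$, we apply Lemma~\ref{l:diag}, with $\eps/3$ in place of $\eps$, to the part of this subgraph not yet covered by switches. Altogether, we cover $O(n^{1-\eps/2}\log n)$ vertices, so the uncovered part remains $(p,2\eta)$-uniform. We obtain a $t$-tree for each pair $(F,\beta)$, and all our switches have disjoint supports.

Choose independent random signs $\sigma_s$, and select the vertices $v$ with $s(v)=\sigma_s$ for some switch $s$. The number of selected vertices takes some value $\ell_0=o(n)$ with probability at least $1/n$. Let $U$ consist of the selected vertices together with a fixed set of $\ell-\ell_0$ uncovered vertices of $G$. Then
\begin{equation}\label{e:order}
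\Prob(|U|=\ell)\ge1/n.
\end{equation}
Write $X_1=|U|$, $X_j=(N_F(G[U]))_{F\in\F_j}$ and $X_{<j}=(X_1,\dots,X_{j-1})$. A vertex $v$ in the support of $s$ has indicator $(1+\sigma_ss(v))/2$, so the coordinates of $X_j$ are polynomials of degree at most $j$ in the signs.

\medskip
\textbf{The terms of top degree.}
Fix $2\le j\le k$. For $\theta\in\R^{\F_j}$ and a connected graph $H$ on $[j]$, let $\theta_H$ be the coordinate of $\theta$ belonging to the isomorphism class of $H$. For distinct switches $s_1,\dots,s_j$, the coefficient of $\sigma_{s_1}\cdots\sigma_{s_j}$ in $\theta\cdot X_j$ is $2^{-j}T^\theta(s_1,\dots,s_j)$, where
\[ T^\theta(s_1,\dots,s_j)=\sum_{H\text{ connected}}\theta_H\sum_{u_1,\dots,u_j}\ \prod_{il\in H}A(u_i,u_l)\prod_{i=1}^js_i(u_i). \]
Given $F\in\F_j$, substitute $A=p+\chi$ on every pair that does not join two hubs of $F$. This expresses $T^\theta$ as a linear combination of the forms $T_H$ associated with $F$ in Section~\ref{s:diag}. All the coefficients are $O_k(\|\theta\|_\infty)$, and the coefficient of $T_F$ is
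\[ \psi_F(\theta)=\sum_{H\supset F,\ H^\circ=F^\circ}p^{|H|-|F|}\theta_H. \]
This is $\theta_F$ plus a combination of coordinates belonging to graphs with more edges. The linear map $\psi=(\psi_F)_{F\in\F_j}$ is therefore unitriangular with bounded entries. In particular, it preserves measure, and $\|\theta\|_\infty=O_k(\|\psi(\theta)\|_\infty)$.

\medskip
\textbf{The large frequencies.}
Let $\Theta_j$ be the compact set of those $\theta\in[0,1]^{\F_j}$ for which
\[ \big|\E\,\e(\theta\cdot X_j+\alpha\cdot X_{<j})\big|\ge n^{-D_k} \]
for some real vector $\alpha$.

\begin{claim*}
Let $\theta,\theta'\in\Theta_j$, and suppose that $\Delta=\|\psi(\theta-\theta')\|_\infty$ is at most $n^{-2k\eps}$. If $F\in\F_j$ satisfies $|\psi_F(\theta-\theta')|=\Delta$, then $\Delta<n^{-\mu(F)+k\eps}$.
\end{claim*}

Suppose not. Since $\mu(F)\le k$, the quantity $\beta^{\mu(F)}\Delta$ is $O(n^{-k\eps})$ for our smallest value of $\beta$ and $\Omega(1)$ for our largest. We may thus choose $\beta$ so that $\beta^{\mu(F)}\Delta=\Theta(t^{1/4-j/2})$. Consider the tree belonging to $(F,\beta)$, on the sets of switches $I_1,\dots,I_j$. By~\eqref{e:diag} and our choice of $\delta$, the restriction of $T^{\theta-\theta'}$ to any branch of this tree satisfies the hypotheses of Lemma~\ref{l:bias}.

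Since $\theta\in\Theta_j$, we can choose $\alpha$ and fix the signs of all switches outside $I_1\cup\dots\cup I_j$ so that $P=\theta\cdot X_j+\alpha\cdot X_{<j}$ satisfies $|\E\,\e(P)|\ge n^{-D_k}$. Obtain $P'$ from $\theta'$ in the same way. As $X_{<j}$ has degree less than $j$, the monomials of $P-P'$ meeting every $I_i$ are given by $2^{-j}T^{\theta-\theta'}$. Lemmas~\ref{l:decouple} and~\ref{l:bias} now give
\[ n^{-2^{j+1}D_k}=O\big(t^{-m/(8j)}\big)=O\big(n^{-2^{k+2}D_k}\big). \]
This contradiction proves the claim.

Enumerate $\F_j$ as $F_1,\dots,F_d$ with $\mu(F_1)\le\dots\le\mu(F_d)$. The set $\psi(\Theta_j)$ is covered by $O(n^{2kd\eps})$ cubes of side $n^{-2k\eps}$. Suppose that two of its points lie in the same cube and agree in their first $i-1$ coordinates. The largest coordinate of their difference can then be taken to belong to one of $F_i,\dots,F_d$. By the claim, their $i$-th coordinates differ by at most $n^{-\mu(F_i)+k\eps}$. Applying Fubini's theorem to the successive coordinate projections, we see that the part of $\psi(\Theta_j)$ in each cube has measure at most $\prod_in^{-\mu(F_i)+k\eps}$. Consequently,
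\begin{equation}\label{e:measure}
\operatorname{meas}(\Theta_j)\le n^{-\mu_j+O_k(\eps)}.
\end{equation}

\medskip
\textbf{Counting profiles.}
For any integer vectors $x$ and $x'$, we have
\[ \Prob(X_j=x,\ X_{<j}=x')=\int_{[0,1]^{\F_j}}\e(-\theta\cdot x)\,\E\big[\B 1[X_{<j}=x']\,\e(\theta\cdot X_j)\big]\,d\theta. \]
The expectation in the integrand has modulus at most $\Prob(X_{<j}=x')$. The indicator is the average of $\e(\alpha\cdot(X_{<j}-x'))$ over $\alpha$ in the unit cube, so this modulus is also at most $n^{-D_k}$ when $\theta\notin\Theta_j$. Thus
\[ \Prob(X_j=x,\ X_{<j}=x')\le\operatorname{meas}(\Theta_j)\,\Prob(X_{<j}=x')+n^{-D_k}. \]
Apply this for $j=2,\dots,k$, and use~\eqref{e:measure} and~\eqref{e:order}. The probability that $G[U]$ has any given $k$-profile of order $\ell$ is at most
\[ n^{-(D_k-1)+O_k(\eps)}\,\Prob(|U|=\ell)+kn^{-D_k}\le n^{-(D_k-1)+O_k(\eps)}\,\Prob(|U|=\ell). \]
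These probabilities sum to $\Prob(|U|=\ell)$, so there are at least $n^{D_k-1-O_k(\eps)}$ such profiles.
\end{proof}

\section{Signed counts in random graphs}\label{s:random}
In this section, $G=G(n,1/2)$, and we rescale $\chi$ by setting $\chi=2A-1$. For a graph $F$ and a tuple $\B u=(u_i)_{i\in V(F)}$ of distinct vertices of $G$, write $\chi_F(\B u)=\prod_{il\in E(F)}\chi(u_i,u_l)$. The \emph{signed count} $\gamma_F(U)$ is the sum of $\chi_F(\B u)$ over all such tuples in $U$. These are the basic statistics of Janson's orthogonal decomposition~\cite{Janson}. We need to bound them for all sets $U$ simultaneously.

\begin{theorem}\label{t:signed}
For each fixed graph $F$, with high probability, every $U\subset V(G)$ satisfies
\[ |\gamma_F(U)|\le n^{\mu(F)}(\log n)^{O_F(1)}. \]
\end{theorem}

For the induction, we need a larger family of sums, modelled on the norms in Lata\l a's work on Gaussian chaos~\cite{Latala}. A \emph{network} $\Net$ consists of a graph $F$ and a list of pairwise disjoint subsets of $V(F)$, called \emph{blocks}. A vertex in no block is \emph{free}. Given pairwise disjoint sets $\B U=(U_i)_{i\in V(F)}$ of vertices of $G$, write $U_Q=\prod_{i\in Q}U_i$, and let $\|\Net\|_{\B U}$ be the maximum of
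\begin{equation}\label{e:net}
\Big|\sum_{\B u\in U_{V(F)}}\chi_F(\B u)\prod_{i\text{ free}}x_i(u_i)\prod_{Q\text{ a block}}f_Q(\B u_Q)\Big|
\end{equation}
over all functions $x_i\colon U_i\to[-1,1]$ and $f_Q\colon U_Q\to\R$ with $\|f_Q\|\le1$.

For $I\subset V(F)$, add to $F[I]$ one new node for each block $Q$, joined to the vertices in $Q\cap I$. Let $c_\Net(I)$ be the number of components of the resulting graph. Writing $b(\Net)$ for the number of blocks, we define
\[ \nu(\Net)=\max_{I\subset V(F)}\frac{|I|+c_\Net(I)-b(\Net)}{2}. \]
Taking $I$ empty shows that $\nu(\Net)\ge0$, and if there are no blocks, then $\nu(\Net)=\mu(F)$. Empty blocks affect neither $\nu(\Net)$ nor $\|\Net\|_{\B U}$, so we may discard them when convenient.

\begin{lemma}\label{l:net}
For each fixed network $\Net$, with high probability, we have
\[ \|\Net\|_{\B U}\le m^{\nu(\Net)}(\log n)^{O_\Net(1)} \]
for all $1\le m\le n$ and all $\B U$ whose sets have size at most $m$.
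\end{lemma}

A union bound over the functions $f_Q$ would be too expensive. We avoid it by adding Gaussian noise, a device familiar from the dual Sudakov inequality and from PAC-Bayesian arguments; see, for example,~\cite{Zh}.

\begin{proof}[Proof of Lemma~\ref{l:net}]
We use induction on $v=|V(F)|$, the case $v=0$ being trivial. We may assume that the conclusion holds for all networks with fewer vertices.

Let $U_y$ be a largest set in $\B U$, and let $m=|U_y|\ge1$. We shall show that, with high probability, for every such $\B U$, we can discard at least half of $U_y$ to obtain a family $\B U'$ with
\begin{equation}\label{e:halve}
\|\Net\|_{\B U}\le\|\Net\|_{\B U'}+m^{\nu(\Net)}(\log n)^{O(1)}.
\end{equation}
This suffices, since $\nu(\Net)\ge0$ and one of the sets is empty after $O(\log n)$ such steps.

By multilinearity, we need only consider functions $x_i$ with values in $\{-1,1\}$. Let $Q_0$ be the block containing $y$, and let $f_0$ be its function. If $y$ is free, take $Q_0=\{y\}$ and $f_0=x_y$ instead. Put $\epsilon=1$ if $y$ is free and $\epsilon=1/2$ otherwise, so that $\sqrt m\,\|f_0\|\le m^\epsilon$. Let the other blocks be $Q_1,\dots,Q_b$, where $b\le v$, and let $\B f=(f_1,\dots,f_b)$ be their functions. The sum in~\eqref{e:net} may be written as
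\[ \sum_{u\in U_y}\big\langle f_0(u,\cdot),g_{\B f}(u)\big\rangle, \]
where $g_{\B f}(u)$ is the function on $U_{Q_0\setminus\{y\}}$ obtained by omitting $f_0$, setting $u_y=u$ and summing over the variables outside $Q_0$.

Let $R$ consist of $Q_0\setminus\{y\}$ and the neighbours of $y$ in $F$. Let $h_{\B f}$ be the function on $U_R$ obtained by summing
\[ \chi_{F-y}(\B u)\prod_{i\ne y\text{ free}}x_i(u_i)\prod_{l=1}^bf_l(\B u_{Q_l}) \]
over the variables outside $R\cup\{y\}$. Both $g_{\B f}(u)$ and $h_{\B f}$ are defined for arbitrary $\B f$, and are multilinear in $f_1,\dots,f_b$.

\medskip
\textbf{Step 1: Fixed functions.}
Fix $\B U$, the functions $x_i$ and an arbitrary $\B f$, and condition on the edges of $G$ not meeting $U_y$. This determines $h_{\B f}$. The vectors $g_{\B f}(u)$ are then independent polynomials of degree at most $v$ in random signs, and by orthogonality, $\E\|g_{\B f}(u)\|^2=\|h_{\B f}\|^2$.

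Call $u$ \emph{bad for $\B f$} if $\|g_{\B f}(u)\|>(\log n)^v\|h_{\B f}\|$. With $\delta=9^{-v}/20$, call $\B f$ \emph{exceptional} if more than $\delta m$ vertices of $U_y$ are bad for it. By Proposition~\ref{p:hyper}, a fixed $\B f$ is exceptional with probability at most $\exp(-\Omega(m(\log n)^2))$.

Let $\pi$ be the measure under which the coordinates of $\B f$ are independent centred Gaussians of variance $1/m$. For given $m$ and $y$, there are at most $(2n+1)^{vm}$ choices of $\B U$ and the functions $x_i$. By Fubini's theorem, Markov's inequality and a union bound, the following holds with high probability: for all these choices and all $m$ and $y$, the exceptional $\B f$ have $\pi$-measure at most $n^{-m}$. From now on, we fix a graph $G$ with this property.

\medskip
\textbf{Step 2: Arbitrary functions.}
Take functions attaining the maximum in~\eqref{e:net}, and let $\tilde{\B f}$ be the sum of $\B f$ and a sample from $\pi$. The density of $\tilde{\B f}$ with respect to $\pi$ has second moment $\exp(m\sum_l\|f_l\|^2)\le\exp(vm)$. By the Cauchy--Schwarz inequality, $\tilde{\B f}$ is exceptional with probability at most $(\exp(v)/n)^{m/2}\le\delta$. The expected number of vertices that are bad for $\tilde{\B f}$ is thus at most $2\delta m$. Hence there is a set $Y\subset U_y$ with $|Y|\ge m/2$, each vertex of which is bad for $\tilde{\B f}$ with probability at most $4\delta$.

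Let $u\in Y$. The vector $g_{\tilde{\B f}}(u)$ is a Gaussian polynomial of degree at most $v$ with mean $g_{\B f}(u)$. By Proposition~\ref{p:hyper}, we have $\|g_{\tilde{\B f}}(u)\|\ge\|g_{\B f}(u)\|/2$ with probability at least $10\delta$. Also, $\|h_{\tilde{\B f}}\|^2\le\delta^{-1}\E\|h_{\tilde{\B f}}\|^2$ with probability at least $1-\delta$. There is therefore an outcome in which both these events hold and $u$ is not bad, and we conclude that
\begin{equation}\label{e:typical}
\|g_{\B f}(u)\|^2=O\big((\log n)^{2v}\,\E\|h_{\tilde{\B f}}\|^2\big)\quad\text{for all } u\in Y.
\end{equation}

\medskip
\textbf{Step 3: Smaller networks.}
For $J\subset[b]$, put $R_J=R\cup\bigcup_{l\in J}Q_l$. Define a function $h^J$ on $U_{R_J}$ in the same way as $h_{\B f}$, but omitting the factors $f_l$ with $l\in J$ and summing only over the variables outside $R_J\cup\{y\}$. Expanding in the Gaussian coordinates, we find by orthogonality that
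\begin{equation}\label{e:expand}
\E\|h_{\tilde{\B f}}\|^2=\sum_{J\subset[b]}m^{-|J|}\|h^J\|^2.
\end{equation}
Let $O=R_J\cap\bigcup_{l\notin J}Q_l$. Let $\Net_J$ be the network on the graph $F-y-O$ with blocks $R_J\setminus O$ and $Q_l\setminus O$ for $l\notin J$.

To bound $\|h^J\|$, take the inner product of $h^J$ with a unit vector $f^*$, and fix the values $\B o$ of the variables in $O$. Each edge with one end in $O$ now contributes a sign depending on a single remaining variable, and this can be absorbed into one of the functions. The weights $x_i$ with $i\in R_J$ can be absorbed into $f^*$. What remains is a sum of the form~\eqref{e:net} for $\Net_J$. Therefore,
\[ |\langle h^J,f^*\rangle|\le\|\Net_J\|_{\B U}\sum_{\B o\in U_O}\|f^*(\B o,\cdot)\|\prod_{l\notin J}\|f_l(\B o_{Q_l\cap O},\cdot)\|\le\|\Net_J\|_{\B U}. \]
The last step is the Cauchy--Schwarz inequality, and uses the fact that the sets $Q_l\cap O$ with $l\notin J$ partition $O$.

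Finally, let $I$ be a set of vertices of $\Net_J$. The graph defining $c_{\Net_J}(I)$ is obtained from the graph defining $c_\Net(I\cup\{y\})$ by identifying $y$, the node of its block if it has one, and the nodes of the blocks $Q_l$ with $l\in J$. Thus $c_{\Net_J}(I)\le c_\Net(I\cup\{y\})$. Since $b(\Net_J)=b-|J|+1$ and $b(\Net)=b+2-2\epsilon$, it follows that
\[ \nu(\Net_J)-|J|/2\le\nu(\Net)-\epsilon. \]
By~\eqref{e:typical},~\eqref{e:expand} and the inductive hypothesis, every $u\in Y$ satisfies
\[ \|g_{\B f}(u)\|\le m^{\nu(\Net)-\epsilon}(\log n)^{O(1)}. \]
Since $\sqrt m\,\|f_0\|\le m^\epsilon$, the vertices of $Y$ contribute at most $m^{\nu(\Net)}(\log n)^{O(1)}$ to~\eqref{e:net}. The other vertices of $U_y$ contribute at most $\|\Net\|_{\B U'}$, where $\B U'$ is obtained by replacing $U_y$ with $U_y\setminus Y$. This proves~\eqref{e:halve}, and with it the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:signed}]
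Let $v=|V(F)|$, and partition $U$ at random into sets $U_i$ with $i\in V(F)$. Each tuple of distinct vertices of $U$ lies in $U_{V(F)}$ with probability $v^{-v}$. So $\gamma_F(U)$ is $v^v$ times an average of sums of the form~\eqref{e:net} for the network on $F$ with no blocks, and Lemma~\ref{l:net} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:random}]
Since $A=(1+\chi)/2$, the $k$-profile of $G[U]$ is determined by the numbers $\gamma_F(U)$ for the graphs $F$ on at most $k$ vertices. Suppose that $F$ is the disjoint union of nonempty graphs $F_1$ and $F_2$. Sorting pairs of tuples by their overlap, and using $\chi^2=1$, we see that $\gamma_{F_1}(U)\gamma_{F_2}(U)-\gamma_F(U)$ is a fixed sum of signed counts of graphs with fewer vertices than $F$. By induction, the profile is determined by the signed counts of the connected graphs alone. Each of these is an integer, and by Theorem~\ref{t:signed}, it takes at most $n^{\mu(F)}(\log n)^{O(1)}$ values as $U$ varies. Multiplying these bounds gives the result.
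\end{proof}

Comparing this proof with Theorem~\ref{t:main} shows that the exponent in Theorem~\ref{t:signed} is sharp for every connected graph $F$.

\section{Conclusion}\label{s:conc}
We have determined the least number of $k$-profiles of a Ramsey graph up to a factor of $n^{o(1)}$, and it is natural to ask for its order of magnitude.

\begin{problem}
Does every $n$-vertex $C$-Ramsey graph $G$ satisfy $|\M_k(G)|=\Omega_{k,C}(n^{D_k})$? Is $|\M_k(G(n,1/2))|=O_k(n^{D_k})$ with high probability?
\end{problem}

Our losses in the lower bound come from the need for many disjoint switches, and from discarding all arithmetic information about the large frequencies.

Our argument also says little about which profiles occur. The proof of Theorem~\ref{t:random} places the signed counts of a random graph in a box, and Theorem~\ref{t:main} shows that they occupy an $n^{-o(1)}$ proportion of its integer points. By analogy with the Erd\H{o}s--McKay conjecture, one may hope for more.

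\begin{problem}
For $G=G(n,1/2)$, is there, with high probability, a box with side lengths $n^{\mu(F)-o(1)}$ in which the vectors $(\gamma_F(U))_F$, with $F$ connected and of order at most $k$, are restricted only by congruence conditions?
\end{problem}

Finally, we have kept $k$ fixed throughout. It would be interesting to know how $|\M_k(G)|$ behaves when $k$ grows with $n$, and in particular how large $k$ must be before $k$-profiles distinguish exponentially many induced subgraphs of every Ramsey graph.

\end{document}
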